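# Exact theory of persistent microwave-optical quantum resources for arbitrary linear networks and initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the long-time entanglement and steering between two groups of modes in a damped linear bosonic network, whether it is stable, at threshold or unstable. No effective Hamiltonian is used, and the noise of every intermediate mode is kept. The logarithmic negativity converges to the same explicit value for every initial state, Gaussian or not, even when the state itself retains its initial condition. That value is fixed by the quadratures that do not see the amplified directions. Heterodyne feedback with arbitrarily small detection efficiency turns this plateau into a finite-energy stationary state with at least as much entanglement and steering. For the dispersive electro-optomechanical system we recover the known plateau as a limiting case, derive its reduction by mechanical heating, and show that mechanical antidamping destroys it. For the resonant system we obtain a closed form and a sharp thermal threshold above the instability, at arbitrary coupling strength.

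## I. Introduction

Linking superconducting processors through optical fibre calls for entangled microwave-optical (MO) pairs. The frequency gap is often bridged by a mechanical or magnonic mode, and the resulting entanglement is usually computed in a steady state [1–3].

Entanglement can also outlast the loss of stability. Numerical studies of parametrically coupled oscillators in heat baths found late-time entanglement that was insensitive to the initial state [4,5]. In effective two-mode models, one joint quadrature stays squeezed while the covariance matrix (CM) diverges [6,7]. Li, Qi, Wang and Bai [8] reduced a microwave-intermediate-optical chain to a two-mode squeezer. They derived closed forms for the entanglement and steering plateaus and showed that these exceed the steady-state values. Later work has treated structured reservoirs [9] and a dimer with beam-splitter coupling and a common bath [10].

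The closed forms of Refs. [8,10] concern two modes and Gaussian initial states. In Ref. [8], the chain is eliminated perturbatively at large detuning, and the noise of the intermediate modes is dropped. The diverging populations also restrict the plateau to a finite time window.

In this work we remove these restrictions. The main result is an exact formula for the plateau of any damped linear network, valid for every initial density operator. Non-Gaussian states need a new argument, because their negativity is not a function of the CM. We bound it from above by the transposition method of Holevo and Werner [11] and from below by a parity observable [12], and we prove that the two bounds meet at long times. We then make the plateau stationary and evaluate it for two electro-optomechanical (EOM) systems. All proofs are given in Methods.

## II. Results

### A. General theory for linear hybrid networks

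Consider $n$ modes with quadratures $R=(X_1,Y_1,\dots,X_n,Y_n)^T$, commutators $[R_j,R_l]=i\Sigma_{jl}$ and vacuum variance $1/2$. A quadratic Hamiltonian and linearly coupled Markovian baths give

$$\dot R=AR+\xi, \tag{1}$$

where $\xi$ is Gaussian white noise with diffusion matrix $D$. Local baths with decay rates $\kappa_j$ and occupations $N_j$ have $D=\bigoplus_j\kappa_j(2N_j+1)I_2$. Put

$$G_t=e^{At},\qquad W_t=\int_0^tG_sDG_s^T\,ds .$$

We assume only that $W_1>0$, which holds whenever all $\kappa_j>0$. This covers the linear chain of Ref. [8] for any length, detunings and couplings.

The targets are two disjoint groups of modes, $a$ and $c$, with $m$ modes in total. All other modes are traced out. Let the $2m\times2n$ matrix $P$ select the target quadratures. Write $\sigma=P\Sigma P^T=\sigma_a+\sigma_c$ for the two diagonal blocks, and set $\tilde\sigma=\sigma_c-\sigma_a$. If the network starts in $\rho_0$, with $\chi_0(k)=\mathrm{Tr}\,\rho_0e^{ik^TR}$, the target state $\rho_t$ has characteristic function

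$$\chi_t(k)=\chi_0(x_t^Tk)\,e^{-k^Ty_tk/2},\qquad x_t=PG_t,\quad y_t=PW_tP^T. \tag{2}$$

We measure entanglement by the logarithmic negativity $E(t)=\ln\|\rho_t^{T_a}\|_1$ of the actual state. For real $J\ge0$ and real antisymmetric $\Theta$, define

$$f(J,\Theta)=\mathrm{Tr}\,\ln_+\!\Big(\tfrac i2J^{1/2}\Theta J^{1/2}\Big), \tag{3}$$

where $\ln_+s=\ln s$ for $s>1$ and $\ln_+s=0$ otherwise. A Gaussian state with CM $v$ has $E=f(v^{-1},\tilde\sigma)$ [13]. The steering quantifiers of Ref. [14], also used in Ref. [8], are $S_{a\to c}=f(v^{-1},\sigma_c)$ and $S_{c\to a}=f(v^{-1},\sigma_a)$. For non-Gaussian states we use the same functions of the CM.

Let $\mathcal U$ be the real invariant subspace of $A$ belonging to the eigenvalues with $\mathrm{Re}\,\lambda\ge0$. We call

$$\mathcal F=(P\,\mathcal U)^\perp\subset\mathbb R^{2m}$$

the *quiet space*. Let the columns of $K$ be a basis of $\mathcal F$. The quiet quadratures $K^TPR$ have the finite limiting covariance

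$$q=\int_0^\infty K^TPG_sDG_s^TP^TK\,ds . \tag{4}$$

**Theorem 1.** *For every initial state $\rho_0$,*

$$\lim_{t\to\infty}E(t)=E_\infty:=\mathrm{Tr}\,\ln_+\!\Big(\tfrac i2\,q^{-1/2}K^T\tilde\sigma K\,q^{-1/2}\Big), \tag{5}$$

*with $E_\infty=0$ if $\mathcal F=\{0\}$. Moreover, $\sup_{\rho_0}E(t)\to E_\infty$. If $\rho_0$ has finite second moments, $S_{a\to c}(t)$ and $S_{c\to a}(t)$ converge to the limits $S^\infty_{a\to c}$ and $S^\infty_{c\to a}$ given by Eq. (5) with $\tilde\sigma$ replaced by $\sigma_c$ and $\sigma_a$, respectively.*

Equation (5) is easy to evaluate. Any solution of $AV+VA^T+D=0$ obeys $V-G_tVG_t^T=W_t$, and hence $q=K^TPVP^TK$. Above threshold $V$ is not a physical CM, but its restriction to the quiet space is exact.

The theorem does not rest on the state forgetting its origin. If $A^T\ell=\lambda\ell$ with $\lambda>0$, the characteristic function of $e^{-\lambda t}\ell^TR(t)$ tends to $\chi_0(s\ell)\exp(-s^2\ell^TD\ell/4\lambda)$. Non-Gaussian features of $\rho_0$ can therefore survive forever without affecting the limiting negativity.

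This independence extends to modulated pumps. Now $G_t$ denotes the propagator, and $W_t$ solves $\dot W=AW+WA^T+D$ with $W_0=0$.

**Theorem 2.** *Let $A(t)$ and $D(t)$ be bounded, with $D(t)\ge d_0I$ for some $d_0>0$, and let $a$ and $c$ together contain all the modes. Then $E(t)-f(W_t^{-1},\tilde\sigma)\to0$ for every initial state.*

No periodicity or stability is required. Theorem 2 is a rigorous Markovian counterpart of the numerical observation in Refs. [4,5].

### B. The asymptotic MO quantum resources

Let $a$ and $c$ be single modes, so that $\dim\mathcal F=4-\dim P\mathcal U$.

If $\dim P\mathcal U\ge3$, the antisymmetric matrix in Eq. (5) vanishes. The limiting entanglement and steering are then zero at any temperature.

If $\dim P\mathcal U=2$, as for one amplified pair, let $s_a$ and $s_c$ be the $(1,2)$ entries of $K^T\sigma_aK$ and $K^T\sigma_cK$. Equation (5) becomes

$$E_\infty=\ln_+\frac{|s_a-s_c|}{2\sqrt{\det q}},\qquad S^\infty_{a\to c}=\ln_+\frac{|s_c|}{2\sqrt{\det q}},\qquad S^\infty_{c\to a}=\ln_+\frac{|s_a|}{2\sqrt{\det q}}. \tag{6}$$

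For local baths, $s_a$ and $s_c$ do not depend on temperature, and $q$ is affine in the $N_j$. The exact condition for persistent entanglement, $4\det q<(s_a-s_c)^2$, is thus at most quadratic in the occupations, however long the chain is.

The diverging energy can be removed without losing any of the plateau. We call the targets *detecting* if no eigenvector $r$ of $A$ with $\mathrm{Re}\,\lambda\ge0$ has $Pr=0$. The chain of Ref. [8] has this property whenever its couplings and intermediate frequencies are nonzero (Methods C).

**Theorem 3.** *Suppose the targets are detecting and have local baths. Let a fraction $\eta\in(0,1]$ of each target's output be heterodyned. There is a linear Markovian feedback, consisting of displacements of the modes, under which the network relaxes to a Gaussian stationary state with total occupation $O(1/\eta)$. For every $\eta>0$, this state satisfies*

$$E\ge E_\infty,\qquad S_{a\to c}\ge S^\infty_{a\to c},\qquad S_{c\to a}\ge S^\infty_{c\to a}.$$

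Feedback is known to enhance the entanglement of parametric oscillators below threshold, including at low efficiency [15–17]. Theorem 3 applies above threshold, to any network with detecting targets. Poor detection raises the stationary energy but cannot push the resources below the plateau.

### C. Application in MO hybrid systems

#### Case 1: The dispersive electro-optomechanical system

The EOM Hamiltonian studied in Ref. [8] is

$$H=\omega_bb^\dagger b+\sum_{o=a,c}\big[\Delta_oo^\dagger o+g_o(o+o^\dagger)(b+b^\dagger)\big]. \tag{7}$$

As there, we take $\Delta_a=\Delta>0$ with $\Delta\ne\omega_b$, and

$$\beta=\frac{2\omega_b}{\Delta^2-\omega_b^2},\qquad \Delta_c=-\Delta-\beta(g_a^2+g_c^2),\qquad g_{\rm eff}=\beta g_ag_c .$$

The dispersive regime is the limit $\varepsilon\to0$ with $g_{a,c}\propto\varepsilon$, $\kappa_{a,c}\propto\varepsilon^2$, $\kappa_b\propto\varepsilon^4$ and $N_b=O(\varepsilon^{-2})$. The quantities $\Delta$, $\omega_b$, $N_a$ and $N_c$ are held fixed. Define

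$$\Omega=\sqrt{4g_{\rm eff}^2+(\kappa_a-\kappa_c)^2},\qquad p_a=1-p_c=\frac{\Omega+\kappa_a-\kappa_c}{2\Omega},$$

$$\zeta=\frac{2\left[p_a\kappa_a(2N_a+1)+p_c\kappa_c(2N_c+1)\right]}{\Omega+\kappa_a+\kappa_c},$$

$$\Gamma=\kappa_b+\frac{4\omega_b\Delta\,(g_a^2\kappa_a-g_c^2\kappa_c)}{(\Delta^2-\omega_b^2)^2},\qquad h=\frac{8(p_ag_a^2+p_cg_c^2)}{(\Delta^2-\omega_b^2)^2}\,\frac{\kappa_bN_b}{\Gamma}. \tag{8}$$

Here $\Gamma$ is the mechanical damping rate including the usual dynamical backaction [18].

**Theorem 4.** *Let $g_{\rm eff}^2>\kappa_a\kappa_c$.*

*(i) If $\Gamma<0$, then $E_\infty=S^\infty_{a\to c}=S^\infty_{c\to a}=0$ for all sufficiently small $\varepsilon$.*

*(ii) If $\Gamma>0$, put $\mathcal N=\sqrt{(\zeta+\Delta^2h)(\zeta+\omega_b^2h)}$. Up to errors that vanish as $\varepsilon\to0$,*

$$E_\infty=\ln_+\frac1{\mathcal N},\qquad S^\infty_{a\to c}=\ln_+\frac{p_c}{\mathcal N},\qquad S^\infty_{c\to a}=\ln_+\frac{p_a}{\mathcal N}. \tag{9}$$

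At $h=0$, Eq. (9) reduces to the unsteady-regime formulas of Ref. [8], which grow monotonically with the coupling. For a hot mechanical mode this monotonicity fails. Take $g_a=g_c$, $\kappa_a=\kappa_c=\kappa$ and $N_a=N_c=0$. Then $\zeta=\kappa/(\kappa+|g_{\rm eff}|)$ while $h\propto N_b|g_{\rm eff}|$, so strong coupling eventually drives Eq. (9) to zero.

Part (i) has no counterpart in the effective model. One parameter set of Ref. [8] is $\Delta=5\omega_b$, $g_a=0.12\omega_b$, $\kappa_c=2\kappa_a=10^{-3}\omega_b$ and $\kappa_b=10^{-6}\omega_b$. For these values the leading-order expression (8) for $\Gamma$ changes sign at $g_c\approx0.19\omega_b$. The mechanical mode relaxes or grows on the scale $1/|\Gamma|\propto\varepsilon^{-4}$, far beyond the window of order $\varepsilon^{-2}$ examined in Ref. [8]. There is therefore no conflict with the numerics reported there.

#### Case 2: The resonant electro-optomechanical system

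When the two drives sit on opposite mechanical sidebands, the rotating-frame Hamiltonian is [2,3]

$$H=g_a(a^\dagger b+ab^\dagger)+g_c(b^\dagger c^\dagger+bc),\qquad g_a,g_c>0. \tag{10}$$

This is the chain of Ref. [8] at the point where its perturbative coupling diverges. Assume the above-threshold condition $g_c^2\kappa_a>g_a^2\kappa_c+\kappa_a\kappa_b\kappa_c$. Let $\lambda$ be the unique positive root of

$$p(s)=(s+\kappa_a)(s+\kappa_b)(s+\kappa_c)+g_a^2(s+\kappa_c)-g_c^2(s+\kappa_a),$$

and set

$$u=\lambda+\kappa_a+\kappa_b+\kappa_c,\quad w=-\frac{p(0)}{\lambda},\quad \alpha_a=g_c(\lambda+\kappa_a),\quad \alpha_c=g_a(\lambda+\kappa_c).$$

**Theorem 5.** *Exactly, $E_\infty=\ln_+[(\alpha_a^2+\alpha_c^2)/\mathcal M]$, $S^\infty_{a\to c}=\ln_+(\alpha_c^2/\mathcal M)$ and $S^\infty_{c\to a}=\ln_+(\alpha_a^2/\mathcal M)$, where*

$$uw\,\mathcal M=\kappa_b(2N_b+1)g_a^2g_c^2(\kappa_a-\kappa_c)^2+\sum_{o=a,c}\kappa_o(2N_o+1)\,\alpha_o^2\big[w+(u-\kappa_o)^2\big]. \tag{11}$$

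*For $N_a=N_c=0$, one has $E_\infty>0$ if and only if*

$$\kappa_a>\kappa_c\quad\text{and}\quad \kappa_bN_b<\frac{(\lambda+\kappa_c)(\lambda+\kappa_a+\kappa_b)}{\kappa_a-\kappa_c}. \tag{12}$$

The cavity with the beam-splitter coupling must therefore be the lossier one. If it is, a sufficiently strong pump gives persistent entanglement at any mechanical temperature, because $\lambda\to\infty$ as $g_c\to\infty$.

## III. Discussion

The plateau of a linear network is set by the commutators and the noise of its quiet quadratures. The initial state has no influence on it. Intermediate modes do matter: they add noise to the quiet quadratures and, if they become unstable, they can remove those quadratures altogether.

The results have the following limits.

- They concern linear Markovian dynamics. Without feedback, pump depletion eventually invalidates this description. Theorem 3 keeps the occupations finite, but it assumes negligible delay and classical drives on all modes.
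- For non-Gaussian states, the entanglement statements concern the true negativity, whereas the steering statements concern the CM quantifier.
- Theorem 2 does not cover traced-out modes.
- Theorem 4 is asymptotic in $\varepsilon$. At finite parameters one should use Eq. (5).

## IV. Methods

### A. Two-sided bound for an arbitrary initial state

We drop the time index and put $Q=y^{-1/2}$, $B=Qx$ and $\delta=\|y^{-1}x\|=\|QB\|$.

**Proposition.** *If $\|Q\|,\|B\|\le c_1$ and $\delta\le1$, then for every $\rho_0$*

$$\ln\big|\langle\chi_0(Z\mathbf w)\rangle_{\mathbf w}\big|\;\le\;E-f(y^{-1},\tilde\sigma)\;\le\;c_2\sqrt\delta . \tag{13}$$

*Here $\mathbf w$ is a standard normal vector of dimension at most $2m$, $Z$ is a matrix with $\|Z\|\le c_1\delta/2$, and $c_2$ depends only on $c_1$ and $m$.*

Partial transposition reverses the $Y$ quadratures of group $a$. Thus $\rho^{T_a}$ is the Hilbert-Schmidt operator whose characteristic function is Eq. (2) with respect to quadratures $\tilde R$ that have commutator matrix $i\tilde\sigma$. We write $\Sigma_1$ for the one-mode symplectic matrix.

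*Upper bound, step 1.* This step follows Ref. [11]. Let $\Theta=\tilde\sigma-x\Sigma x^T$. An orthogonal transformation brings $Q\Theta Q$ to the form $\bigoplus_j2\mu_j\Sigma_1\oplus0$ with $\mu_j>0$. For each block, take an auxiliary mode in the unit-trace operator

$$\gamma_\nu=\frac1{\nu+\frac12}\sum_{l\ge0}\left(\frac{\nu-\frac12}{\nu+\frac12}\right)^{l}|l\rangle\langle l|,\qquad \nu=\frac1{2\mu_j}.$$

Its characteristic function is $e^{-\nu|k|^2/2}$, and its trace norm is $\max(1,\mu_j)$. For each null direction, take one quadrature of a further mode, in a Gaussian state of unit variance.

Undoing the linear transformations gives auxiliary variables $R'$ with commutator matrix $i\Theta$. It also gives a product operator $\gamma$ with $\mathrm{Tr}\,\gamma e^{ik^TR'}=e^{-k^Tyk/2}$ and $\ln\|\gamma\|_1=f(y^{-1},\Theta)$.

The variables $xR+R'$ have the nondegenerate commutator matrix $i\tilde\sigma$. After a Gaussian unitary they define a tensor factor of $m$ modes. The partial trace of $\rho_0\otimes\gamma$ onto this factor has characteristic function (2), so it equals $\rho^{T_a}$. Since a partial trace contracts the trace norm, $\rho^{T_a}$ is trace class and

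$$E\le\mathrm{Tr}\,\ln_+\!\Big[\tfrac i2\big(Q\tilde\sigma Q-B\Sigma B^T\big)\Big]. \tag{14}$$

*Upper bound, step 2.* The term $B\Sigma B^T$ need not be small. We show that it nevertheless contributes almost nothing to Eq. (14).

Let $\Pi$ project onto the eigenvectors of $Q$ with eigenvalue at least $\sqrt\delta$, and let $\Pi'=I-\Pi$. Then $\|\Pi'Q\|\le\sqrt\delta$ and $\|\Pi B\|=\|\Pi Q^{-1}QB\|\le\sqrt\delta$. Hence

$$Q\tilde\sigma Q=\Pi Q\tilde\sigma Q\Pi+O(\sqrt\delta),\qquad B\Sigma B^T=\Pi'B\Sigma B^T\Pi'+O(\sqrt\delta).$$

Complete positivity of the channel (2) means $y\pm\frac i2(\sigma-x\Sigma x^T)\ge0$, that is, $\|Q\sigma Q-B\Sigma B^T\|\le2$. Compressing with $\Pi'$ gives

$$\tfrac12\|\Pi'B\Sigma B^T\Pi'\|\le1+\delta/2 .$$

Up to $O(\sqrt\delta)$, the matrix in Eq. (14) is therefore a direct sum of two blocks, and the $\Pi'$ block contributes only $O(\delta)$. The function $\ln_+$ is 1-Lipschitz, so Weyl's eigenvalue inequality yields the upper bound in Eq. (13).

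*Lower bound.* Now let $\mu_1,\dots,\mu_r$ be the eigenvalues of $\frac i2Q\tilde\sigma Q$ that exceed 1. If there are none, the claim is just $E\ge0$. Otherwise choose a real $2m\times2r$ matrix $O$ with orthonormal columns such that

$$Q\tilde\sigma Q\,O=O\Lambda,\qquad \Lambda=\bigoplus_j2\mu_j\Sigma_1 .$$

With $T=QO\bigoplus_j(2\mu_j)^{-1/2}I_2$, the variables $T^T\tilde R$ form $r$ canonical modes. Their joint parity operator has norm 1, and its expectation value is proportional to their Wigner function at the origin [12]. Therefore

$$\|\rho^{T_a}\|_1\ge\left|\frac1{(4\pi)^r}\int\chi_t(Tk)\,d^{2r}k\right|=\Big(\prod_j\mu_j\Big)\big|\langle\chi_0(Z\mathbf w)\rangle_{\mathbf w}\big|,\qquad Z=B^TO .$$

Finally, $Z=(QB)^T\tilde\sigma QO\Lambda^{-1}$, so $\|Z\|\le c_1\delta/2$. ∎

Every $\chi_0$ is bounded by 1 and continuous, with $\chi_0(0)=1$. By dominated convergence, both sides of Eq. (13) vanish as $\delta\to0$.

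If $\rho_0$ has a finite CM $V_0$, then $v=y+xV_0x^T$, and the Woodbury identity gives

$$0\le y^{-1}-v^{-1}\le y^{-1}xV_0x^Ty^{-1}=O(\delta^2). \tag{15}$$

### B. The long-time limit

*Proof of Theorem 1.* For $t\ge1$ we have $y_t\ge y_1>0$. We also have $W_t\ge G_{t-1}W_1G_{t-1}^T\ge c_0G_tG_t^T$ with a constant $c_0>0$. Thus

$$x_tx_t^T\le y_t/c_0, \tag{16}$$

so $Q$ and $B$ are bounded.

At integer times, $W_t=\sum_{j=0}^{t-1}G_jW_1G_j^T$. Hence $k^Ty_tk$ stays bounded exactly when $P^Tk$ lies in the stable subspace of $A^T$. That subspace is $\mathcal U^\perp$, so the condition is $k\in\mathcal F$. For such $k$ we have $x_t^Tk\to0$, and we write $q(k)=\lim_tk^Ty_tk$.

Since $y_t$ increases, $y_t^{-1}$ decreases to some $J\ge0$. Limits of inverse Gramians are familiar from minimum-energy control [19], and we identify this one directly. For any vector $e$,

$$e^Ty_t^{-1}e=\max_k\,(2e^Tk-k^Ty_tk). \tag{17}$$

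Restricting the maximum to $\mathcal F$ gives

$$e^TJe\ge\max_{k\in\mathcal F}\,[2e^Tk-q(k)]=e^TKq^{-1}K^Te .$$

Conversely, $k_t=y_t^{-1}e$ obeys $k_t^Ty_sk_t\le e^Ty_t^{-1}e$ for $s\le t$. Letting $t\to\infty$ and then $s\to\infty$ shows that $Je\in\mathcal F$ and $q(Je)\le e^TJe$. At $k=Je$ the restricted objective is therefore at least $e^TJe$, and so

$$J=Kq^{-1}K^T. \tag{18}$$

Next put $d_t=(y_t^{-1}-J)e$. Expanding, and using $(Je)^Ty_tJe\le e^TJe$, gives

$$d_t^Ty_td_t\le e^T(y_t^{-1}-J)e\to0 .$$

By Eq. (16), $x_t^Td_t\to0$. Also $x_t^TJe\to0$, because $Je\in\mathcal F$. Hence $\delta\to0$.

The Proposition and the continuity of $f$ now give $E(t)\to f(J,\tilde\sigma)$, with an upper bound that is uniform in $\rho_0$. Equation (15) gives the steering limits. Finally, $J^{1/2}\Theta J^{1/2}$ and $q^{-1/2}K^T\Theta Kq^{-1/2}$ have the same nonzero eigenvalues, which proves Eq. (5). ∎

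*Proof of Theorem 2.* Here $P=I$. Let $\alpha=\sup_t\|A(t)\|$ and $t\ge1$. The noise added during $[t-1,t]$ gives $W_t\ge d_0e^{-2\alpha}I$, so $Q$ is bounded.

Write $W_t=G_tM_tG_t^T$, where $M_t=\int_0^tG_s^{-1}D(s)G_s^{-T}ds$ is increasing. Then $B^TB=M_t^{-1}\le M_1^{-1}$ is bounded too. The matrix $F_t=W_t^{-1}G_t$ satisfies

$$\frac d{dt}M_t^{-1}=-F_t^TDF_t,\qquad \dot F_t=-(A^T+W_t^{-1}D)F_t .$$

The first identity gives $\int_1^\infty\|F_t\|^2dt\le\mathrm{Tr}\,M_1^{-1}/d_0<\infty$. The second has bounded coefficients, so $\|F_t\|^2\le\text{const}\times\int_{t-1}^t\|F_s\|^2ds$ for $t\ge2$. Thus $\delta=\|F_t\|\to0$, and the Proposition applies. ∎

### C. Stationary realization

*Proof of Theorem 3.* The heterodyne record is $\mathcal I=\sqrt\eta\,CPR+\xi'$. Here $C$ is an invertible diagonal matrix fixed by the target decay rates. The noise $\xi'$ is white, and its covariance and its correlation with $\xi$ are bounded uniformly in $\eta$. Detecting the outgoing field leaves the unconditional equation (1) unchanged.

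Feeding back the displacement $\eta^{-1/2}LC^{-1}\mathcal I$ gives [20]

$$\dot R=(A+LP)R+\xi+\eta^{-1/2}LC^{-1}\xi' . \tag{19}$$

Because the targets are detecting, the restrictions of $A$ and $P$ to $\mathcal U$ form an observable pair, by the Hautus test. The pole-shifting theorem [21] then provides a real $L$, *with range in $\mathcal U$*, such that $A+LP$ is stable on $\mathcal U$. On the quotient $\mathbb R^{2n}/\mathcal U$, the matrix $A+LP$ acts as $A$ does, and is already stable. Equation (19) therefore has a fixed stable drift and diffusion $O(1/\eta)$. It relaxes to a Gaussian state with occupation $O(1/\eta)$.

For $\ell\in\mathcal U^\perp$ we have $\ell^TL=0$ and $A^T\ell\in\mathcal U^\perp$. The variables $\ell^TR$ thus obey the same closed equations as without feedback. In particular, the stationary target CM satisfies $K^TvK=q$.

Restricting the variational formula (17) for $v^{-1}$ to $\mathcal F$ gives $v^{-1}\ge J$. Hence $J^{1/2}=C_0v^{-1/2}$ with $\|C_0\|\le1$. The positive eigenvalues in Eq. (3) are singular values, which cannot increase under multiplication by contractions. Therefore $f(v^{-1},\Theta)\ge f(J,\Theta)$ for every $\Theta$. ∎

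*The chain is detecting.* In Ref. [8], neighbouring intermediate modes couple through $2g_sX_sX_{s+1}$. Mode $a$ couples to the first of them through

$$g_a\big[(\cos\theta+\sin\theta)X_aX_1+(\cos\theta-\sin\theta)Y_aY_1\big].$$

Take an eigenvector with $\mathrm{Re}\,\lambda\ge0$ whose target components vanish. The equations for $a$ force $X_1=0$ or $Y_1=0$. The relation $(\lambda+\kappa_s)X_s=\omega_sY_s$ shows that $X_s$ and $Y_s$ vanish together. The equation for $Y_s$ then gives $X_{s+1}=0$. By induction the whole vector vanishes.

### D. The dispersive system

*Proof of Theorem 4.* We use the variables $(a,a^\dagger,c,c^\dagger,b,b^\dagger)$. The drift matrix is polynomial in $\varepsilon$. At $\varepsilon=0$ it is diagonal, with eigenvalue $-i\Delta$ on $(a,c^\dagger)$, eigenvalue $i\Delta$ on $(a^\dagger,c)$, and eigenvalues $\mp i\omega_b$ on $b$ and $b^\dagger$.

*Photonic normal modes.* The first-order term vanishes within the degenerate blocks. At frequency $\Delta$ the mechanical response is $b+b^\dagger=\beta(g_aa+g_cc^\dagger)$ to leading order. The second-order matrix on $(a,c^\dagger)$ is therefore

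$$-i\beta g_a^2I+\begin{pmatrix}-\kappa_a&-ig_{\rm eff}\\ ig_{\rm eff}&-\kappa_c\end{pmatrix}.$$

Its eigenvalues have the distinct real parts $(\pm\Omega-\kappa_a-\kappa_c)/2$, one positive and one negative. By degenerate perturbation theory [22], the exact eigenvalues agree with these up to $o(\varepsilon^2)$, and the exact eigenvectors converge. The damped normal coordinate $\tilde z$ tends to

$$z_0=\sqrt{p_a}\,a+i\,\mathrm{sgn}(g_{\rm eff})\sqrt{p_c}\,c^\dagger .$$

*Mechanical normal mode.* Eliminating $a$ and $c$ gives the exact eigenvalue equation

$$(\lambda+\kappa_b)^2+\omega_b^2=4\omega_b\sum_{o=a,c}\frac{g_o^2\Delta_o}{(\lambda+\kappa_o)^2+\Delta_o^2}.$$

For the root $\lambda=-i\omega_b+O(\varepsilon^2)$, its imaginary part yields

$$-\mathrm{Re}\,\lambda=\frac{\kappa_b+\sum_ow_o\kappa_o}{1+\sum_ow_o},\qquad w_o=\frac{4\omega_bg_o^2\Delta_o}{|(\lambda+\kappa_o)^2+\Delta_o^2|^2}.$$

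Hence $-\mathrm{Re}\,\lambda=\Gamma+O(\varepsilon^6)$. Call the corresponding normal coordinate $\tilde b$, normalized so that it tends to $b$. The right eigenvectors belonging to $\tilde b$ and $\tilde b^\dagger$ have $(a,c^\dagger)$ components $(-g_a,g_c)/(\Delta\mp\omega_b)+o(\varepsilon)$.

*Quiet quadratures.* The target combinations that annihilate the amplified photonic pair are spanned by an operator $z=z_0+o(1)$ and its adjoint. Expand $z$ in normal coordinates, and choose a common phase for $z$ and $\tilde z$. This gives

$$z\simeq\tilde z+\bar g\left(\frac{\tilde b}{\Delta-\omega_b}+\frac{\tilde b^\dagger}{\Delta+\omega_b}\right),\qquad \bar g^2=p_ag_a^2+p_cg_c^2 .$$

In terms of quadratures,

$$X_z\simeq X_{\tilde z}+\frac{2\bar g\Delta}{\Delta^2-\omega_b^2}X_{\tilde b},\qquad Y_z\simeq Y_{\tilde z}+\frac{2\bar g\omega_b}{\Delta^2-\omega_b^2}Y_{\tilde b}. \tag{20}$$

The errors are $o(1)$ in the coefficients of $\tilde z,\tilde z^\dagger$ and $o(\varepsilon)$ in those of $\tilde b,\tilde b^\dagger$.

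If $\Gamma<0$, the mode $\tilde b$ is amplified. The $2\times2$ matrix of its coefficients in Eq. (20) is invertible for small $\varepsilon$, so no nonzero combination of $X_z$ and $Y_z$ is quiet. Thus $\mathcal F=\{0\}$, which proves (i).

If $\Gamma>0$, then $X_z$ and $Y_z$ span the quiet space, with $s_a\to p_a$ and $s_c\to-p_c$. Two damped normal coordinates have the limiting symmetrized moment $-D_{jl}/(\lambda_j+\lambda_l)$, where $D_{jl}$ is their noise covariance. Every $D_{jl}$ is $O(\varepsilon^2)$. The denominators stay away from zero except for conjugate pairs, so only two moments contribute:

$$\tfrac12\langle\{\tilde z,\tilde z^\dagger\}\rangle=\frac\zeta2+o(1),\qquad \tfrac12\langle\{\tilde b,\tilde b^\dagger\}\rangle=\frac{\kappa_bN_b}{\Gamma}+o(\varepsilon^{-2}).$$

Equation (20) now gives $2q=\mathrm{diag}(\zeta+\Delta^2h,\ \zeta+\omega_b^2h)+o(1)$, and Eq. (6) proves (ii). ∎

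### E. The resonant system

*Proof of Theorem 5.* The vector $(ia,\,b,\,-ic^\dagger)^T$ has the real drift matrix

$$A_3=\begin{pmatrix}-\kappa_a&g_a&0\\-g_a&-\kappa_b&g_c\\0&g_c&-\kappa_c\end{pmatrix},$$

whose characteristic polynomial is $p(s)$. Since $p(0)<0$, there is a root $\lambda>0$, and

$$p(s)=(s-\lambda)\,r(s),\qquad r(s)=s^2+us+w .$$

Both $u$ and $w$ are positive, so the other two roots are stable.

The amplified eigenvector is $\big(g_a/(\lambda+\kappa_a),\,1,\,g_c/(\lambda+\kappa_c)\big)^T$. It is annihilated by the row $z^T=(\alpha_a,0,-\alpha_c)$. The two quadratures of the corresponding operator span the quiet space, with $s_a=\alpha_a^2$ and $s_c=-\alpha_c^2$.

Each component $\phi_j(t)$ of $z^Te^{A_3t}$ solves $\ddot\phi+u\dot\phi+w\phi=0$. Therefore

$$\int_0^\infty\phi_j^2\,dt=\frac{w\,\phi_j(0)^2+[\dot\phi_j(0)+u\phi_j(0)]^2}{2uw}.$$

The initial data are $\phi(0)=z^T$ and $\dot\phi(0)=\big(-\kappa_a\alpha_a,\ g_ag_c(\kappa_a-\kappa_c),\ \kappa_c\alpha_c\big)$. Equation (4) gives

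$$q=\sum_j\kappa_j(2N_j+1)\int_0^\infty\phi_j^2\,dt\;I_2=\frac{\mathcal M}2I_2,$$

with $\mathcal M$ as in Eq. (11). Equation (6) then yields the three limits.

For the threshold, use the identity

$$\kappa_o\big[w+(u-\kappa_o)^2\big]=uw-(u-\kappa_o)\,r(-\kappa_o).$$

Evaluating $p$ at $-\kappa_o$ gives $r(-\kappa_o)=g_o^2(\kappa_a-\kappa_c)/(\lambda+\kappa_o)$ for $o=a,c$. We also have

$$(\lambda+\kappa_a)(u-\kappa_a)-(\lambda+\kappa_c)(u-\kappa_c)=\kappa_b(\kappa_a-\kappa_c).$$

At $N_a=N_c=0$, these relations turn Eq. (11) into

$$\alpha_a^2+\alpha_c^2-\mathcal M=\frac{2g_a^2g_c^2(\kappa_a-\kappa_c)}{uw}\Big[(\lambda+\kappa_c)(\lambda+\kappa_a+\kappa_b)-\kappa_bN_b(\kappa_a-\kappa_c)\Big].$$

If $\kappa_a\le\kappa_c$, the bracket is positive and the right side is not. If $\kappa_a>\kappa_c$, the right side is positive exactly when the second inequality in Eq. (12) holds. ∎
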